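\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\op}{\mathrm{op}}

\title{Intersections of two nest algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

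\begin{document}

\begin{abstract}
We determine when two nest algebras can intersect in the scalars. For two nests on a separable infinite-dimensional Hilbert space, we prove a dichotomy: either their algebras share a rank one operator in every relative position, or they share only the scalars in a generic position. The atoms of the nests decide which case occurs. In particular, every orthonormal basis has an arbitrarily small trace class perturbation such that only the scalars are upper triangular in both bases, which answers a question of Longstaff in a strong form. In a factor of type $\mathrm{II}_1$ with separable predual, we show that a nest belongs to such a pair if and only if it is continuous. We also realize every unital weak* closed operator algebra on a separable Hilbert space, up to ampliation, as an intersection of two nest algebras.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
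\tableofcontents

\section*{Introduction}

\subsection*{History}

A family of subspaces of a complex Hilbert space is called \emph{transitive} if the only bounded operators leaving all its members invariant are the scalars. The search for small transitive families began with Halmos \cite{H70}, who found one with five closed subspaces. Harrison, Radjavi and Rosenthal lowered the number to four \cite{HRR71}. Hadwin, Longstaff and Rosenthal obtained smaller families by allowing subspaces that are not closed \cite{HLR83}. In the language of Enomoto and Watatani, these are Hilbert space representations of a subspace quiver with only scalar endomorphisms; see \cite{EW09}.

One can also measure a family by the number of chains needed to cover it. A complete chain of closed subspaces is a \emph{nest}, and the operators leaving it invariant form a \emph{nest algebra} \cite{R65,D88}. In finite dimension greater than one, three nest algebras can intersect in the scalars but two cannot, since any two flags are spanned by subsets of a single basis. Longstaff asked whether this remains true in infinite dimension for maximal nests of order type $\omega+1$, that is, for the flags of orthonormal bases \cite{L03}. Four such nests were known to suffice, and the cases of two and three were left open.

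Intersections of two nest algebras have also been studied for their own sake. The best known example is the Fourier binest algebra of Katavolos and Power \cite{KP97}. It comes from two continuous nests on $L^2(\mathbb{R})$, and it is infinite-dimensional although it contains no non-zero operator of finite rank. Nests inside von Neumann algebras were studied by Gilfeather and Larson \cite{GL82}, and finite transitive families in factors of type $\mathrm{II}_1$ by Bannon \cite{B05}.

The closest earlier result that we know is due to Pan, who recently constructed two positive compact injections whose ranges form a transitive pair \cite[Theorem 8.17]{P26}. The existence of some transitive pair of nests of type $\omega+1$ can be deduced from that theorem; see Remark~\ref{rem:Pan}. In the present paper, we prescribe the two nests in advance, with arbitrary order types and multiplicities, and decide exactly when they can be put in transitive position. We also treat factors of type $\mathrm{II}_1$, where compact operators are not available.

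Our existence proofs use Baire's theorem. Its use for producing irreducible objects is classical; see \cite{H68}, and \cite{EM13,LN25} for versions in the operator topologies and in tracial von Neumann algebras.

\subsection*{Outline and contributions}

In Section~\ref{sec:nests}, we recall nests and their atoms, and we find the configurations that force an intersection to be non-trivial. Section~\ref{sec:tilting} contains our main tool for $B(H)$. When two subspaces have a common normal vector, an arbitrarily small rotation of one of them can make their intersection orthogonal to a prescribed vector.

In Section~\ref{sec:first}, we use this to show that the obstructions of Section~\ref{sec:nests} are the only ones. A nest has a \emph{bottom atom} if it has a smallest non-zero member, and a \emph{top atom} if it has a largest proper member. It is \emph{degenerate} if it has an atom of finite codimension (Definition~\ref{def:atoms}).

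\begin{thm}[Theorem~\ref{thm:first}]
Let $\N$ and $\M$ be nests on a separable infinite-dimensional Hilbert space. For a unitary $U$, put $\A(U)=\Alg\N\cap U(\Alg\M)U^*$. The following are equivalent.
\begin{enumerate}
\item $\A(U)=\C1$ for all $U$ in a dense $G_\delta$ subset of the unitary group.
\item $\A(U)=\C1$ for some $U$.
\item $\A(U)$ contains no rank one operator for some $U$.
\item Neither nest is degenerate, and if one of them has a bottom atom then the other has no top atom.
\end{enumerate}
\end{thm}

When the two nests are copies of each other, they can be taken very close together.

\begin{thm}[Theorem~\ref{thm:trace class} and Corollary~\ref{cor:bases}]
Let $\N$ be a nest with no top atom or with no bottom atom, and let $\varepsilon>0$. There is a unitary $U$ with $\|U-1\|_1<\varepsilon$ such that $\Alg\N\cap U(\Alg\N)U^*=\C1$. In particular, two maximal nests of type $\omega+1$ suffice in Longstaff's question.
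\end{thm}

Here, the trace class cannot be replaced by the operators of finite rank (Remark~\ref{rem:finite rank}).

Section~\ref{sec:second} deals with factors of type $\mathrm{II}_1$. The answer is different there, since any atom is an obstruction. The method is different as well: we perturb a nest by a bidiagonal operator of very large norm.

\begin{thm}[Theorem~\ref{thm:second}]
Let $\N$ be a nest in a factor $\R$ of type $\mathrm{II}_1$ with separable predual. There is a nest $\M$ in $\R$ with $\R\cap\Alg\N\cap\Alg\M=\C1$ if and only if $\N$ is continuous. In this case, a generic continuous nest $\M$ has this property.
\end{thm}

Finally, Section~\ref{sec:applications} gives examples and two applications.

\begin{thm}[Theorem~\ref{thm:universal} and Corollary~\ref{cor:factors}]
The following statements hold.
\begin{enumerate}
\item If $\mathcal{S}$ is a unital weak* closed algebra of operators on a separable Hilbert space, then its infinite ampliation $\mathcal{S}\otimes1$ is the intersection of two nest algebras. One of the nests can be chosen to have a single non-trivial member.
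\item A factor other than $\C$ with separable predual contains a transitive pair of nests if and only if it is infinite-dimensional.
\end{enumerate}
\end{thm}

\subsection*{Future work}

Our results determine which nests belong to a transitive pair in factors of types $\mathrm{I}$, $\mathrm{II}_1$ and $\mathrm{III}$ with separable predual. In type $\mathrm{II}_\infty$, we only give a sufficient condition. We also do not decide whether, in type $\mathrm{II}_1$, the unitary equivalence class of the second nest can be prescribed.

\subsection*{Preliminaries and conventions}

All Hilbert spaces are complex, separable and non-zero, and $H$ is infinite-dimensional. Projections are self-adjoint. The corank of a projection $P$ is the rank of $1-P$. We write $\|\cdot\|_1$ for the trace norm. Unless stated otherwise, the unitary group of $H$ has the strong operator topology, which is completely metrizable. We refer to \cite{KR86} for standard facts on factors.

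\section{Pairs of nests}\label{sec:nests}

In this section, $\R$ is a von Neumann algebra. The main case to keep in mind is $\R=B(H)$.

\subsection{Nests and their atoms}

\begin{definition}
A \emph{nest} in $\R$ is a totally ordered set $\N$ of projections of $\R$ that contains $0$ and $1$ and is closed under arbitrary suprema and infima. We let $\Alg\N$ be the algebra of bounded operators $T$ with $(1-P)TP=0$ for all $P\in\N$. A pair $(\N,\M)$ of nests in $\R$ is \emph{transitive} if $\R\cap\Alg\N\cap\Alg\M=\C1$.
\end{definition}

The algebra $\Alg\N$ is closed in the weak operator topology. For $P\in\N$, we let $P_-$ be the supremum of the members of $\N$ strictly below $P$, with $0_-=0$.

\begin{definition}\label{def:atoms}
An \emph{atom} of $\N$ is a non-zero projection $P-P_-$ with $P\in\N$. It is a \emph{bottom atom} if $P_-=0$, and a \emph{top atom} if $P=1$. A nest is \emph{continuous} if it has no atom. A nest in $B(H)$ is \emph{degenerate} if it has an atom of finite corank.
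\end{definition}

\begin{example}\label{ex:nests}
\begin{enumerate}
\item An orthonormal basis $(e_n)_{n\geq1}$ defines the nest consisting of $0$, $1$ and the projections onto $\Span(e_1,\dots,e_n)$. Its algebra consists of the operators that are upper triangular in this basis. This nest has a bottom atom and no top atom.
\item The \emph{Volterra nest} on $L^2[0,1]$ consists of the projections onto $L^2[0,t]$ for $0\leq t\leq 1$. It is continuous.
\item A nest $\{0,Q,1\}$ has both a bottom atom and a top atom. In $B(H)$, it is non-degenerate exactly when $Q$ has infinite rank and infinite corank.
\end{enumerate}
\end{example}

\begin{remark}\label{rem:duality}
The set $\N^\perp=\{1-P\mid P\in\N\}$ is a nest with $\Alg\N^\perp=(\Alg\N)^*$. Passing from $(\N,\M)$ to $(\N^\perp,\M^\perp)$ preserves transitivity, and it exchanges top atoms with bottom atoms.
\end{remark}

\begin{lemma}\label{lem:nondegenerate}
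Let $\M$ be a non-degenerate nest in $B(H)$ and let $k\geq0$ be an integer. Then some member of $\M$ has both rank and corank greater than $k$.
\end{lemma}

\begin{proof}
Otherwise, every member has rank at most $k$ or corank at most $k$. The largest member of the first kind and the smallest member of the second kind are then consecutive. Their difference is an atom of corank at most $2k$, a contradiction.
\end{proof}

\subsection{The obstructions}

The next lemma is the easy half of Ringrose's description of the rank one operators in a nest algebra \cite{R65}, applied to two nests at once.

\begin{lemma}\label{lem:corner}
Let $\N$ and $\M$ be nests in $\R$, and let $P\in\N$ and $Q\in\M$. Put $p=P\wedge Q$ and $q=(1-P_-)\wedge(1-Q_-)$. Then $p\R q\subseteq\Alg\N\cap\Alg\M$.
\end{lemma}

\begin{proof}
Let $T=pTq$ and $P'\in\N$. If $P'\geq P$, then $(1-P')T=0$. Otherwise $P'\leq P_-$, and then $TP'=0$. The same argument applies to $\M$.
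\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $\N$ and $\M$ be nests in $B(H)$. Then $\Alg\N\cap\Alg\M$ contains a rank one operator in each of the following cases.
\begin{enumerate}
\item $\N$ has a bottom atom and $\M$ has a top atom.
\item $\M$ is degenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to choose $P$ and $Q$ in Lemma~\ref{lem:corner} so that $p\neq0$ and $q\neq0$.

(1). Let $P$ be the bottom atom of $\N$ and let $Q=1$. Then $p=P$, and $q$ is the top atom of $\M$.

(2). Let $Q-Q_-$ be an atom of finite corank. Then $Q_-$ and $1-Q$ have finite rank, so $\M$ is finite and has both a bottom atom and a top atom. By (1) and its symmetric version, we may assume that $\N$ has neither. Then $\N$ contains some $P\neq0,1$. The rank of $P$ is infinite, since otherwise $\N$ would have a smallest non-zero member. Likewise, its corank is infinite. Hence $P\wedge Q\neq0$ and $q\geq(1-P)\wedge(1-Q_-)\neq0$.
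\end{proof}

\begin{proposition}\label{prop:obstruction finite}
Let $\R$ be a factor of type $\mathrm{II}_1$. A nest in $\R$ that has an atom belongs to no transitive pair.
\end{proposition}

\begin{proof}
Let $\tau$ be the normalized trace, let $P-P_-$ be an atom of $\N$, and choose $s$ with $\tau(P_-)<s<\tau(P)$. Given any nest $\M$, let $Q$ be the infimum of its members of trace at least $1-s$. By normality, $\tau(Q_-)\leq1-s\leq\tau(Q)$. Thus
\[
\tau(P)+\tau(Q)>1\qquad\text{and}\qquad\tau(1-P_-)+\tau(1-Q_-)>1.
\]
The projections $p$ and $q$ of Lemma~\ref{lem:corner} are therefore non-zero, and $p\R q$ is infinite-dimensional.
\end{proof}

\section{Generic positions and tilting}\label{sec:tilting}

In this section, we fix nests $\N$ and $\M$ in $B(H)$. For a unitary $U$, we write
\[
\A(U)=\Alg\N\cap U(\Alg\M)U^*=\Alg\N\cap\Alg(U\M U^*).
\]
We first reduce transitivity to a statement about one matrix coefficient at a time. We then show how to make such a coefficient vanish.

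\subsection{A criterion for generic transitivity}

For an orthonormal pair $(x,y)$ in $H$, we set
\[
s_{x,y}(U)=\sup\{|\langle Tx,y\rangle| : T\in\A(U),\ \|T\|\leq1\}.
\]
If $(x',y')$ is another orthonormal pair, then
\begin{equation}\label{eq:lipschitz}
|s_{x,y}(U)-s_{x',y'}(U)|\leq\|x-x'\|+\|y-y'\|.
\end{equation}

\begin{lemma}\label{lem:baire}
Let $G$ be a non-empty set of unitaries with a complete metric in which convergence implies strong convergence. Assume that $\{U\in G\mid s_{x,y}(U)<\varepsilon\}$ is dense in $G$ for every orthonormal pair $(x,y)$ and every $\varepsilon>0$. Then $\{U\in G\mid\A(U)=\C1\}$ is a dense $G_\delta$ subset of $G$.
\end{lemma}

\begin{proof}
We first check that the sets in the hypothesis are open. Suppose that $U_n\to U$ and $s_{x,y}(U_n)\geq\varepsilon$. Choose contractions $T_n\in\A(U_n)$ with $|\langle T_nx,y\rangle|\geq\varepsilon-1/n$. After passing to a subsequence, $T_n$ converges in the weak operator topology to a contraction $T\in\Alg\N$. For all $\xi,\zeta\in H$, we have $\langle T_nU_n\xi,U_n\zeta\rangle\to\langle TU\xi,U\zeta\rangle$. Hence $U^*TU\in\Alg\M$, so $T\in\A(U)$ and $s_{x,y}(U)\geq\varepsilon$.

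An operator $T$ is scalar if and only if $\langle Tx,y\rangle=0$ for all orthonormal pairs $(x,y)$. Let $(x_k,y_k)_{k\geq1}$ be a dense sequence in the set of these pairs. By \eqref{eq:lipschitz},
\[
\{U\in G\mid\A(U)=\C1\}=\bigcap_{k,l\geq1}\{U\in G\mid s_{x_k,y_k}(U)<1/l\},
\]
and Baire's theorem applies.
\end{proof}

\subsection{Tilting a subspace}

For orthonormal vectors $e,y$ and $0<t<\pi/2$, we let $R_t(e,y)$ be the unitary given by
\[
e\mapsto(\cos t)e+(\sin t)y,\qquad y\mapsto-(\sin t)e+(\cos t)y,
\]
and by the identity on $\{e,y\}^\perp$. The operator $R_t(e,y)-1$ has rank two and norm at most $t$.

\begin{lemma}\label{lem:tilt}
Let $x,y,e$ be orthonormal, and let $E$ and $F$ be closed subspaces orthogonal to $e$, with $x\in E$. Let $0<t<\pi/2$.
\begin{enumerate}
\item Assume that $x\in F$, and put $R=R_t(e,y)$. If an operator $T$ leaves $E$ and $RF$ invariant, then $\langle Tx,y\rangle=0$.
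\item Let $E'\subseteq E$ be a closed subspace orthogonal to $y$. Assume that $E'\cap F$ contains a unit vector $e'$ orthogonal to $x$, and put $R=R_t(e,y)R_t(e',x)$. If $T$ leaves $E'$, $E$ and $RF$ invariant, then $\langle Tx,y\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2), the vectors $x,y,e,e'$ are orthonormal, so the two rotations act in orthogonal planes. In both cases, the subspace $E\cap RF$ is orthogonal to $e$ and to $Re=(\cos t)e+(\sin t)y$. It is therefore orthogonal to $y$.

(1). We have $x=Rx\in E\cap RF$, and $T$ leaves this subspace invariant.

(2). The vector $Re'=(\cos t)e'+(\sin t)x$ lies in $E\cap RF$, and $e'$ lies in $E'$. Hence $x$ belongs to $E'+(E\cap RF)$. This subspace is invariant under $T$ and orthogonal to $y$.
\end{proof}

\subsection{Placing a nest}

To apply Lemma~\ref{lem:tilt}, we must move the nests into the required position while hardly moving a given finite set of vectors. This is where the absence of top or bottom atoms is used.

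\begin{lemma}\label{lem:place}
Assume that $\N$ has no top atom. Let $D\neq0$ be a finite-dimensional subspace of $H$, let $e$ be a unit vector orthogonal to $D$, and let $\eta>0$.
\begin{enumerate}
\item There are $P\in\N$ and a unitary $V$ with $\|(V-1)|_D\|<\eta$ such that $V(\ran P)$ contains $D$ and is orthogonal to $e$.
\item Assume that $\N$ also has no bottom atom, and let $e'$ be a unit vector orthogonal to $D$ and to $e$. Then $P$ and $V$ in \textup{(1)} can be chosen so that, for some $P'<P$ in $\N$, the subspace $V(\ran P')$ contains $e'$ and is orthogonal to $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The members $P\neq1$ of $\N$ increase strongly to $1$. In case (2), the members $P'\neq0$ decrease strongly to $0$. In case (1), we put $P'=0$. In both cases, the maps $C=(P-P')|_D$ converge in norm to the inclusion of $D$ in $H$. So they are eventually injective, and the isometries
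\[
J=C(C^*C)^{-1/2}\colon D\longrightarrow\ran(P-P')
\]
also converge to the inclusion. Fix $P'<P$ for which $J$ is at distance less than $\eta$ from the inclusion.

Choose a unit vector $g\in\ker P$ and, in case (2), a unit vector $g'\in\ran P'$. The assignments $J\xi\mapsto\xi$ for $\xi\in D$, $g\mapsto e$ and, in case (2), $g'\mapsto e'$ define an isometry between finite-dimensional subspaces. Let $V$ be a unitary extending it. For $\xi\in D$, we have $\|V\xi-\xi\|=\|V\xi-VJ\xi\|=\|\xi-J\xi\|$. The other assertions hold by construction.
\end{proof}

\section{First transitivity theorem}\label{sec:first}

We keep the notation of Section~\ref{sec:tilting}. We can now prove the dichotomy for nests in $B(H)$.

\subsection{Arbitrary pairs of nests}

\begin{theorem}\label{thm:first}
For nests $\N$ and $\M$ in $B(H)$, the following are equivalent.
\begin{enumerate}
\item The unitaries $U$ with $\A(U)=\C1$ form a dense $G_\delta$ set.
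\item There is a unitary $U$ with $\A(U)=\C1$.
\item There is a unitary $U$ such that $\A(U)$ contains no rank one operator.
\item Neither nest is degenerate, and if one of them has a bottom atom then the other has no top atom.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are clear. Condition (4) does not change when $\M$ is replaced by $U\M U^*$, so (3) $\Rightarrow$ (4) follows from Proposition~\ref{prop:obstruction}.

Assume (4). Then neither nest has a top atom, or neither nest has a bottom atom, or one of the nests has neither a top atom nor a bottom atom. Statement (1) is preserved by the duality of Remark~\ref{rem:duality}. It is also symmetric in $\N$ and $\M$, since $U\mapsto U^*$ is a homeomorphism of the unitary group. So there are two cases to consider:
\begin{enumerate}
\item[(a)] neither $\N$ nor $\M$ has a top atom;
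\item[(b)] $\N$ has no top atom and no bottom atom, and $\M$ is non-degenerate.
\end{enumerate}

Fix an orthonormal pair $(x,y)$ and $\varepsilon>0$. By Lemma~\ref{lem:baire}, it suffices to show that every unitary $U_0$ lies in the closure of $\{U\mid s_{x,y}(U)<\varepsilon\}$. Replacing $\M$ by $U_0\M U_0^*$, we may assume that $U_0=1$. Let $D$ be a finite-dimensional subspace containing $x$ and $y$, and let $0<\eta<\min(1,\varepsilon/2)$. We claim that there are unitaries $V$ and $W$ with
\[
\|(V-1)|_D\|\leq\eta\qquad\text{and}\qquad\|(W-1)|_D\|\leq2\eta
\]
such that
\begin{equation}\label{eq:vanishing}
\langle Tx,y\rangle=0\quad\text{for all }T\in\Alg(V\N V^*)\cap\Alg(W\M W^*).
\end{equation}

In case (a), choose a unit vector $e\perp D$ and apply Lemma~\ref{lem:place}(1) to both nests. We get $P\in\N$, $Q\in\M$ and unitaries $V,W_0$, each within $\eta$ of the identity on $D$, such that $E=V(\ran P)$ and $F=W_0(\ran Q)$ contain $D$ and are orthogonal to $e$. Put $W=R_\eta(e,y)W_0$. Then \eqref{eq:vanishing} follows from Lemma~\ref{lem:tilt}(1).

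In case (b), Lemma~\ref{lem:nondegenerate} gives $Q\in\M$ whose rank and corank exceed $\dim D$. Put $F=\ran Q$, and choose unit vectors $e'\in F\cap D^\perp$ and $e\in F^\perp\cap D^\perp$. Let $P'<P$ and $V$ be given by Lemma~\ref{lem:place}(2), and put $E'=V(\ran P')$ and $E=V(\ran P)$. Then \eqref{eq:vanishing} holds for $W=R_\eta(e,y)R_\eta(e',x)$ by Lemma~\ref{lem:tilt}(2). This proves the claim.

Now put $U=V^*W$. Then $\|(U-1)|_D\|=\|(W-V)|_D\|\leq3\eta$. If $T\in\A(U)$, then \eqref{eq:vanishing} applies to $VTV^*$, so $s_{V^*x,V^*y}(U)=0$. By \eqref{eq:lipschitz}, we get $s_{x,y}(U)\leq2\eta<\varepsilon$. Since $D$ can be taken arbitrarily large and $\eta$ arbitrarily small, every strong neighbourhood of $1$ contains such a $U$.
\end{proof}

\begin{corollary}\label{cor:partner}
A nest in $B(H)$ belongs to a transitive pair if and only if it is non-degenerate.
\end{corollary}

\begin{proof}
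Necessity is Proposition~\ref{prop:obstruction}(2). For sufficiency, apply Theorem~\ref{thm:first} to the given nest and any continuous nest.
\end{proof}

\subsection{Small perturbations of a nest}

Let $G_1$ be the group of unitaries $U$ such that $U-1$ is of trace class. It is complete for the metric $\|U-V\|_1$.

\begin{theorem}\label{thm:trace class}
Let $\N$ be a nest in $B(H)$ with no top atom or with no bottom atom. Then the $U\in G_1$ with $\Alg\N\cap U(\Alg\N)U^*=\C1$ form a dense $G_\delta$ subset of $G_1$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:duality}, we may assume that $\N$ has no top atom. We verify the hypothesis of Lemma~\ref{lem:baire} for $\M=\N$ and $G=G_1$. Fix $U_0\in G_1$, an orthonormal pair $(x,y)$ and $0<\eta<1$.

By the spectral theorem, $U_0=\exp(iA)$ for a self-adjoint operator $A$ of trace class. As $P$ increases through $\N\setminus\{1\}$, Duhamel's formula gives
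\[
\|\exp(iPAP)-U_0\|_1\leq\|PAP-A\|_1\longrightarrow0.
\]
Also $Px\to x$ and $Py\to y$. So we can fix $P\neq1$ in $\N$ such that $U_1=\exp(iPAP)$ satisfies $\|U_1-U_0\|_1<\eta$, and such that $\ran P$ contains an orthonormal pair $(x',y')$ with $\|x-x'\|+\|y-y'\|<\eta$.

Choose a unit vector $e\in\ker P$, and put $R=R_\eta(e,y')$ and $U=RU_1$. Then $\|U-U_0\|_1<3\eta$. Since $U_1$ commutes with $P$, we have $U(\ran P)=R(\ran P)$. Lemma~\ref{lem:tilt}(1), with $E=F=\ran P$, gives $s_{x',y'}(U)=0$. Hence $s_{x,y}(U)<\eta$.
\end{proof}

Applying this to Example~\ref{ex:nests}(1), we obtain the answer to Longstaff's question.

\begin{corollary}\label{cor:bases}
Let $(e_n)_{n\geq1}$ be an orthonormal basis of $H$ and let $\varepsilon>0$. There is a unitary $U$ with $\|U-1\|_1<\varepsilon$ such that every bounded operator that is upper triangular in both $(e_n)$ and $(Ue_n)$ is a scalar.
\end{corollary}

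\begin{remark}\label{rem:finite rank}
If $U-1$ has finite rank, then $(\N,U\N U^*)$ is never transitive. Indeed, by Proposition~\ref{prop:obstruction} we may assume that $\N$ is non-degenerate. Choose $P\in\N$ whose rank and corank exceed the rank of $U-1$. There are unit vectors $x\in\ran P$ and $y\in\ker P$ fixed by $U$. The operator $\xi\mapsto\langle\xi,y\rangle x$ lies in $\Alg\N$ and commutes with $U$.
\end{remark}

\begin{remark}\label{rem:Pan}
Without the estimate on $U-1$, Corollary~\ref{cor:bases} also follows from \cite[Theorem 8.17]{P26}. Let $K$ be a positive compact injection, with an orthonormal eigenbasis ordered so that the eigenvalues $d_i$ are non-increasing. Let $T$ be upper triangular in this basis. The matrix $(\exp(-|\log d_i-\log d_j|))_{i,j}$ is positive semidefinite with unit diagonal, so its Schur product with $T$ is a bounded operator $S$. We have $TK=KS$, and so $T$ leaves $\ran K$ invariant. A transitive pair of such ranges therefore gives a transitive pair of nests.
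\end{remark}

\section{Second transitivity theorem}\label{sec:second}

In this section, $\R$ is a factor of type $\mathrm{II}_1$ with separable predual and normalized trace $\tau$. We write $\|a\|_2=\tau(a^*a)^{1/2}$. We fix one continuous nest and let the other vary. We prove two generic properties of an operator in the intersection: it is determined by its diagonal part, and its diagonal part is scalar.

\subsection{The space of continuous nests}

The trace maps a continuous nest bijectively onto $[0,1]$. So the set $\mathfrak{N}$ of continuous nests in $\R$ is the set of increasing families $Q=(Q_t)_{t\in[0,1]}$ of projections with $\tau(Q_t)=t$. We give it the metric
\[
d(Q,Q')=\sup_t\|Q_t-Q'_t\|_2,
\]
which is complete because the unit ball of $\R$ is complete for $\|\cdot\|_2$. Since $\|Q_t-Q_s\|_2=|t-s|^{1/2}$, we have for every $n\geq1$
\begin{equation}\label{eq:grid}
d(Q,Q')\leq\max_{0\leq k\leq n}\|Q_{k/n}-Q'_{k/n}\|_2+2n^{-1/2}.
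\end{equation}
For an invertible $X\in\R$, we let $X\cdot Q\in\mathfrak{N}$ be the family of range projections of the $XQ_t$. Then $\Alg(X\cdot Q)=X(\Alg Q)X^{-1}$.

We fix $P\in\mathfrak{N}$ and define $P^\op\in\mathfrak{N}$ by $P^\op_t=1-P_{1-t}$. The algebra
\[
\D=\R\cap\Alg P\cap\Alg P^\op
\]
is the relative commutant of $P$ in $\R$. We let $\Phi\colon\R\to\D$ be the trace-preserving conditional expectation. For $Q\in\mathfrak{N}$ and $a\in\R$, we put
\[
\A(Q)=\R\cap\Alg P\cap\Alg Q,\qquad s_a(Q)=\sup\{|\tau(Ta)| : T\in\A(Q),\ \|T\|\leq1\}.
\]
Observe that $|s_a(Q)-s_b(Q)|\leq\|a-b\|_2$.

\begin{lemma}\label{lem:open}
For $a\in\R$ and $\varepsilon>0$, the set $\{Q\in\mathfrak{N}\mid s_a(Q)<\varepsilon\}$ is open.
\end{lemma}

\begin{proof}
Suppose that $Q^n\to Q$ and $s_a(Q^n)\geq\varepsilon$. Choose contractions $T_n\in\A(Q^n)$ with $|\tau(T_na)|\geq\varepsilon-1/n$, and let $T$ be a weak* cluster point. Then $T\in\R\cap\Alg P$ and $|\tau(Ta)|\geq\varepsilon$. For each $t$, we have $\|(1-Q_t)T_nQ_t\|_2\leq2d(Q,Q^n)\to0$. Hence $T\in\Alg Q$.
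\end{proof}

\subsection{Triangular models}

For $n\geq1$, the projections $p_j=P_{j/n}-P_{(j-1)/n}$, where $1\leq j\leq n$, allow us to view $X\in\R$ as a block matrix with entries $X_{ij}=p_iXp_j$.

\begin{definition}
We call $X$ \emph{unitriangular of level $n$} if $X_{jj}=p_j$ for all $j$ and $X_{ij}=0$ for $i>j$. In this case, we call $X\cdot P^\op$ a \emph{triangular model}.
\end{definition}

The unitriangular elements of level $n$ form a group contained in $\Alg P$. They are also unitriangular of level $m$ for every multiple $m$ of $n$.

\begin{lemma}\label{lem:models dense}
The triangular models are dense in $\mathfrak{N}$.
\end{lemma}

\begin{proof}
Let $Q\in\mathfrak{N}$ and $n\geq1$, and put $r_k=P^\op_{k/n}=p_{n-k+1}+\dots+p_n$. Projections of equal trace are equivalent, so there is a unitary $u\in\R$ with $ur_ku^*=Q_{k/n}$ for all $k$.

In a finite von Neumann algebra, every element is a unitary times a positive element, so the invertible elements are norm dense. For each $k\geq1$, the set of $g\in\R$ such that $r_kgr_k$ is invertible in $r_k\R r_k$ is thus open and dense in norm. Choose $g$ in all these sets and close to $u$. Block Gaussian elimination, starting from the last block, gives $g=XL$. Here $X$ is unitriangular of level $n$, and $L$ is block lower triangular with invertible diagonal blocks.

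The element $L$ maps the range of each $r_k$ onto itself. Hence $(X\cdot P^\op)_{k/n}$ is the range projection of $gr_k$, namely
\[
gr_k(r_kg^*gr_k+1-r_k)^{-1}r_kg^*.
\]
This tends in norm to $Q_{k/n}$ as $g\to u$. We conclude by \eqref{eq:grid}, taking first $n$ large and then $g$ close to $u$.
\end{proof}

\begin{lemma}\label{lem:model algebra}
Let $X$ be unitriangular of level $n$, and let $Q=X\cdot P^\op$.
\begin{enumerate}
\item We have $\A(Q)=X\D X^{-1}$.
\item If $T=XfX^{-1}$ with $f\in\D$, then $T_{jj}=f_{jj}$ for all $j$, and $\tau(Tb)=\tau(fb)$ for all $b\in\D$.
\item For every $a\in\R$, there is $b\in\D$ with $s_{a-b}(Q)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Conjugation by $X$ preserves $\Alg P$ and carries $\Alg P^\op$ onto $\Alg Q$.

(2). Elements of $\D$ are block diagonal. So $T-f$ and $(T-f)b$ are strictly block upper triangular, and the latter has trace zero.

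(3). Take $b=\Phi(X^{-1}aX)$. For $T=XfX^{-1}$ with $f\in\D$, we get
\[
\tau(Ta)=\tau(fX^{-1}aX)=\tau(fb)=\tau(Tb).\qedhere
\]
\end{proof}

\subsection{Making the diagonal scalar}

By Lemma~\ref{lem:model algebra}(1), a triangular model never forms a transitive pair with $P$. However, when $X$ has a very large superdiagonal, the diagonal blocks of a contraction in $X\D X^{-1}$ are nearly conjugate to one another. The point of the next proof is that such a superdiagonal can be added at almost no cost in the metric $d$.

We use Dixmier's approximation theorem in the following form \cite[Section 8.3]{KR86}: if an element of a finite factor has trace zero, then $0$ lies in the norm closed convex hull of its unitary conjugates.

\begin{proposition}\label{prop:diagonal}
Let $b\in\D$ with $\tau(b)=0$, and let $\varepsilon>0$. Then $\{Q\in\mathfrak{N}\mid s_b(Q)<\varepsilon\}$ is dense.
\end{proposition}

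\begin{proof}
We may assume that $\|b\|\leq1$. By Lemma~\ref{lem:models dense}, it suffices to approximate $Q=X\cdot P^\op$, where $X$ is unitriangular of some level $n$. Let $m$ be a multiple of $n$. From now on, the projections $p_j$ and all block entries refer to level $m$.

We first choose partial isometries $w_1,\dots,w_m\in\R$ with $w_j^*w_j=p_1$ and $w_jw_j^*=p_j$. Given such a choice, put
\[
c_j=w_j^*bw_j,\qquad c_j^0=c_j-m\tau(c_j)p_1,\qquad c=\sum_{j=1}^mc_j.
\]
Then $\tau(c_j^0)=0$ and $\|c_j^0\|_2^2\leq\|c_j\|_2^2\leq1/m$. Since $\sum_j\tau(c_j)=\tau(b)=0$, we have $c=\sum_jc_j^0$. Multiplying $w_j$ on the right by a unitary of $p_1\R p_1$ replaces $c_j^0$ by a unitary conjugate. By Dixmier's theorem, we can therefore choose the $w_j$ successively so that
\[
2\operatorname{Re}\tau\big((c_1^0+\dots+c_{j-1}^0)^*c_j^0\big)\leq1/m.
\]
With this choice, $\|c\|_2^2\leq2$.

Next, for $\rho>0$, we define
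\[
Y=1+\rho\sum_{j=1}^{m-1}w_jw_{j+1}^*,\qquad Z=XY,\qquad Q'=Z\cdot P^\op.
\]
Both $Y$ and $Z$ are unitriangular of level $m$. For $k<m$, the operator $Y$ maps the range of $P^\op_{k/m}$ into that of $P^\op_{(k+1)/m}$. Thus $Q'_{k/m}$ and $Q_{k/m}$ are both subprojections of $Q_{(k+1)/m}$ of trace $k/m$. It follows that $\|Q'_{k/m}-Q_{k/m}\|_2\leq2m^{-1/2}$. By \eqref{eq:grid},
\begin{equation}\label{eq:close}
d(Q,Q')\leq4m^{-1/2}\qquad\text{for every }\rho>0.
\end{equation}

Now let $T\in\A(Q')$ be a contraction. By Lemma~\ref{lem:model algebra}, we have $TZ=Zf$ with $f\in\D$, and the blocks $f_j=f_{jj}=T_{jj}$ are contractions. Comparing the $(j,j+1)$ entries of $TZ$ and $Zf$ gives
\[
T_{j,j+1}=Z_{j,j+1}f_{j+1}-f_jZ_{j,j+1},\qquad\text{where}\quad Z_{j,j+1}=X_{j,j+1}+\rho\,w_jw_{j+1}^*.
\]
Put $g_j=w_j^*f_jw_j$ and $\kappa=1+2\|X\|$. Multiplying this identity by $w_j^*$ on the left and by $w_{j+1}$ on the right, we obtain $\rho\|g_{j+1}-g_j\|\leq\kappa$. Hence $\|g_j-g_1\|\leq m\kappa/\rho$ for all $j$. By Lemma~\ref{lem:model algebra}(2),
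\[
\tau(Tb)=\tau(fb)=\sum_{j=1}^m\tau(g_jc_j)=\tau(g_1c)+\sum_{j=1}^m\tau\big((g_j-g_1)c_j\big).
\]
The $g_j$ and $c_j$ are contractions in $p_1\R p_1$, and $\tau(p_1)=1/m$. So $|\tau(g_1c)|\leq\|g_1\|_2\|c\|_2\leq(2/m)^{1/2}$, and each term of the last sum has modulus at most $\kappa/\rho$. Therefore
\[
s_b(Q')\leq(2/m)^{1/2}+m\kappa/\rho.
\]
In view of \eqref{eq:close}, we finish by taking first $m$ large and then $\rho$ large.
\end{proof}

\begin{theorem}\label{thm:second}
Let $\R$ be a factor of type $\mathrm{II}_1$ with separable predual. A nest in $\R$ belongs to a transitive pair if and only if it is continuous. Moreover, for every $P\in\mathfrak{N}$, the $Q\in\mathfrak{N}$ such that $(P,Q)$ is transitive form a dense $G_\delta$ subset of $\mathfrak{N}$.
\end{theorem}

\begin{proof}
Continuity is necessary by Proposition~\ref{prop:obstruction finite}. Fix $P\in\mathfrak{N}$. Choose sequences $(a_k)$ and $(b_k)$ that are $\|\cdot\|_2$-dense in the trace zero elements of $\R$ and of $\D$, respectively. The pair $(P,Q)$ is transitive exactly when $s_{a_k}(Q)=0$ for all $k$. By Lemma~\ref{lem:open}, this defines a $G_\delta$ set.

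To see that it is dense, consider for $k,l\geq1$ the open sets
\[
O_{k,l}=\bigcup_{b\in\D}\{Q\mid s_{a_k-b}(Q)<1/l\},\qquad O'_{k,l}=\{Q\mid s_{b_k}(Q)<1/l\}.
\]
The first is dense by Lemmas~\ref{lem:models dense} and~\ref{lem:model algebra}(3), and the second by Proposition~\ref{prop:diagonal}. By Baire's theorem, the intersection of all these sets is dense.

Let $Q$ lie in this intersection, and let $T\in\A(Q)$ be a contraction of trace zero. Since $Q$ lies in every $O'_{k,l}$, we have $\tau(Tb)=0$ for all $b\in\D$. Since $Q$ lies in every $O_{k,l}$, it follows that $\tau(Ta_k)=0$ for all $k$. Hence $T=0$, and so $\A(Q)=\C1$.
\end{proof}

\section{Examples and applications}\label{sec:applications}

We first illustrate Theorem~\ref{thm:first}. We then use a transitive pair as a frame in which other algebras can be encoded.

\subsection{Examples}

\begin{example}\label{ex:pairs}
\begin{enumerate}
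\item Any two continuous nests in $B(H)$ are transitive in generic position. The Fourier binest algebra \cite{KP97} shows that a particular position may have no rank one operator without being transitive.
\item The Volterra nest and a single generic subspace of infinite dimension and infinite codimension form a transitive family.
\item Let $H=\bigoplus_{n\in\mathbb{Z}}H_n$ with each $H_n\neq0$, and let $P_n$ be the projection onto $\bigoplus_{k\leq n}H_k$. The nest $\N_0=\{0,1\}\cup\{P_n\mid n\in\mathbb{Z}\}$ has no top atom and no bottom atom. So there is a projection $Q_0$, of infinite rank and corank, such that $(\N_0,\{0,Q_0,1\})$ is transitive.
\item The nest of an orthonormal basis $(e_n)_{n\geq1}$ has a bottom atom, so it never forms a transitive pair with a finite nest. For the same reason, some rank one operator is upper triangular in $(e_n)_{n\geq1}$ and \emph{lower} triangular in any other given orthonormal basis $(f_n)_{n\geq1}$.
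\end{enumerate}
\end{example}

\subsection{Realizing operator algebras}

We combine Example~\ref{ex:pairs}(3) with the standard cyclic subspace argument which shows that infinite ampliations of unital weak* closed algebras are reflexive.

\begin{theorem}\label{thm:universal}
Let $K$ be a separable Hilbert space and let $\mathcal{S}\subseteq B(K)$ be a weak* closed algebra containing the identity. There are a nest $\N$ on $K\otimes H$ and a projection $Q_0\in B(H)$, of infinite rank and corank, such that
\[
\Alg\N\cap\Alg\{0,1\otimes Q_0,1\}=\mathcal{S}\otimes1.
\]
\end{theorem}

\begin{proof}
Take $\N_0$ and $Q_0$ as in Example~\ref{ex:pairs}(3), with every $H_n$ infinite-dimensional. The space of normal functionals on $B(K)$ vanishing on $\mathcal{S}$ is separable. Let $(\varphi_n)_{n\in\mathbb{Z}}$ be a dense family in it, and write
\[
\varphi_n(A)=\langle(A\otimes1)\xi_n,\zeta_n\rangle\qquad\text{with }\xi_n,\zeta_n\in K\otimes H_n.
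\]
Let $L_n$ be the closure of $(\mathcal{S}\otimes1)\xi_n$. This subspace of $K\otimes H_n$ is invariant under $\mathcal{S}\otimes1$, contains $\xi_n$ and is orthogonal to $\zeta_n$. We let $\N$ consist of $1\otimes\N_0$ together with the projections onto $(K\otimes\ran P_{n-1})\oplus L_n$ for $n\in\mathbb{Z}$. This is a nest, and $\mathcal{S}\otimes1$ is contained in the stated intersection.

Conversely, let $T$ lie in the intersection. Using an orthonormal basis of $K$, write $T$ as a matrix with entries in $B(H)$. Each entry lies in $\Alg\N_0\cap\Alg\{0,Q_0,1\}=\C1$. Thus $T=A\otimes1$ for some $A\in B(K)$. Then $T$ preserves $K\otimes H_n$ as well as $(K\otimes\ran P_{n-1})\oplus L_n$, so it preserves $L_n$. Hence $\varphi_n(A)=0$ for all $n$, and $A\in\mathcal{S}$ by the Hahn--Banach theorem.
\end{proof}

\subsection{Nests in arbitrary factors}

\begin{corollary}\label{cor:factors}
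Let $\R\neq\C$ be a factor with separable predual.
\begin{enumerate}
\item If a nest in $\R$ contains a projection $Q$ such that $Q$ and $1-Q$ are both infinite, then it belongs to a transitive pair. In particular, when $\R$ is of type $\mathrm{III}$, this holds for every nest other than $\{0,1\}$.
\item $\R$ contains a transitive pair of nests if and only if it is infinite-dimensional.
\end{enumerate}
\end{corollary}

\begin{proof}
(1). Represent $\R$ on a separable Hilbert space $K$. As $\R$ is infinite, it is isomorphic to $\widetilde{\R}=\R\mathbin{\overline{\otimes}}B(H)$. Apply Theorem~\ref{thm:universal} to the commutant $\mathcal{S}=\R'$. The members of the two resulting nests are invariant under the self-adjoint algebra $\R'\otimes1$, so they lie in its commutant $\widetilde{\R}$. Since $\widetilde{\R}\cap(\R'\otimes1)=\C1$, the pair $(\N,\{0,1\otimes Q_0,1\})$ is transitive in $\widetilde{\R}$.

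All infinite projections of a factor with separable predual are equivalent. The image of $Q$ in $\widetilde{\R}$ is therefore unitarily conjugate to $1\otimes Q_0$. So $\{0,Q,1\}$ belongs to a transitive pair, and then so does every nest containing it.

(2). An infinite factor contains a projection $Q$ as in (1), and a factor of type $\mathrm{II}_1$ contains a continuous nest, to which Theorem~\ref{thm:second} applies. In $M_n(\C)$ with $n\geq2$, every nest has a top atom and a bottom atom. By Lemma~\ref{lem:corner}, any two nest algebras then share an operator of rank one.
\end{proof}

\begin{thebibliography}{HRR71}

\bibitem[B05]{B05} J. P. Bannon, \emph{Transitive families of projections in factors of type $\mathrm{II}_1$}, Proc. Amer. Math. Soc. \textbf{133} (2005), 835--840.

\bibitem[D88]{D88} K. R. Davidson, \emph{Nest algebras}, Pitman Research Notes in Mathematics 191, Longman, 1988.

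\bibitem[EM13]{EM13} T. Eisner and T. M\'atrai, \emph{On typical properties of Hilbert space operators}, Israel J. Math. \textbf{195} (2013), 247--281.

\bibitem[EW09]{EW09} M. Enomoto and Y. Watatani, \emph{Indecomposable representations of quivers on infinite-dimensional Hilbert spaces}, J. Funct. Anal. \textbf{256} (2009), 959--991.

\bibitem[GL82]{GL82} F. Gilfeather and D. R. Larson, \emph{Nest-subalgebras of von Neumann algebras}, Adv. Math. \textbf{46} (1982).

\bibitem[H68]{H68} P. R. Halmos, \emph{Irreducible operators}, Michigan Math. J. \textbf{15} (1968), 215--223.

\bibitem[H70]{H70} P. R. Halmos, \emph{Ten problems in Hilbert space}, Bull. Amer. Math. Soc. \textbf{76} (1970), 887--933.

\bibitem[HLR83]{HLR83} D. W. Hadwin, W. E. Longstaff and P. Rosenthal, \emph{Small transitive lattices}, Proc. Amer. Math. Soc. \textbf{87} (1983), 121--124.

\bibitem[HRR71]{HRR71} K. J. Harrison, H. Radjavi and P. Rosenthal, \emph{A transitive medial subspace lattice}, Proc. Amer. Math. Soc. \textbf{28} (1971), 119--121.

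\bibitem[KP97]{KP97} A. Katavolos and S. C. Power, \emph{The Fourier binest algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{122} (1997), 525--539.

\bibitem[KR86]{KR86} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the theory of operator algebras, Vol. II}, Academic Press, 1986.

\bibitem[L03]{L03} W. E. Longstaff, \emph{Small transitive families of subspaces}, Acta Math. Sin. (Engl. Ser.) \textbf{19} (2003), 567--576. See also the abstract of the lecture of the same title, \url{https://fourier.math.uoc.gr/~seminar/longstaff.html}.

\bibitem[LN25]{LN25} Y. Lee and B. Nelson, \emph{On the genericity of irreducible subfactors}, arXiv:2506.01838, 2025.

\bibitem[P26]{P26} S. Pan, \emph{Derived categories of Hilbert quiver representations}, arXiv:2612.21845, 2026.

\bibitem[R65]{R65} J. R. Ringrose, \emph{On some algebras of operators}, Proc. London Math. Soc. (3) \textbf{15} (1965), 61--83.

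\end{thebibliography}

\end{document}
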